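\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\w{\omega}
\def\cv{\mathcal{V}}
\def\bx{\mathbf{x}}
\def\bq{\mathbf{q}}
\def\bz{\mathbf{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{A short proof that balanced trading equations have a maximum solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trading mechanisms of Yu and Zhang rest on one theorem: a stochastic matrix has a greatest fixed vector below any nonnegative vector of quotas. We prove this theorem, and that some quota binds, by taking the coordinatewise supremum of all solutions, including those with negative entries. The proof uses no matrix decomposition, no Perron--Frobenius theory, and no fixed-point theorem. From it we recover the description of trading by absorbing sets and the axiomatic characterization of their Equal-BTM.
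\end{abstract}

\noindent\textbf{Keywords}: market design; trading mechanism; stochastic matrix; maximum solution

\noindent\textbf{JEL Classification}: C62, C78, D47

\section{Introduction}

Top trading cycles (TTC) is well defined because its graph always contains a cycle and distinct cycles never meet \citep{SS}. Once objects have several owners, cycles overlap. \citet{YZ} deal with this by describing each round of trade through a system $\Lambda\bx=\bx$, where $\bx$ lists the amounts traded and the stochastic matrix $\Lambda$ records how demands are divided. Their mechanisms execute the maximum solution subject to quotas $\bx\le\bq$, and then repeat.

The main theorem behind this method, stated as Lemma 1 in their paper, is that the maximum solution exists and is nonnegative. Their proof also shows that some quota binds, which makes the mechanisms terminate. It proceeds by finding all solutions. The matrix is split into irreducible blocks and a remainder, ranks are computed using a result of \citet{PO}, and the Perron--Frobenius theorem supplies a positive eigenvector for each irreducible block.

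This note proves the theorem in two short paragraphs, without finding the solutions (Theorem \ref{thm:main}). Let $\bx^*$ be the coordinatewise supremum of all solutions below $\bq$. Monotonicity gives $\bx^*\le\Lambda\bx^*$, and the two sides have the same sum, so they are equal. We deliberately allow solutions with negative entries in the supremum, although they have no economic meaning. To see that a quota binds, we then need only some nonzero solution, of any signs. One exists because the equations are linearly dependent.

We next show that nothing is lost by this shortcut. The description of all solutions by absorbing sets follows from the theorem in a few lines (Proposition \ref{prop:absorbing}). Maximality also implies that the outcome of Equal-BTM, the mechanism that Yu and Zhang recommend, does not depend on the order of trades (Lemma \ref{lem:order}). This yields a self-contained proof of their principal axiomatic result, the characterization of Equal-BTM in their Proposition 6 (our Proposition \ref{prop:char}).

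After reviewing earlier work, we recall the exchange model in Section \ref{sec:model}. Section \ref{sec:max} states the theorem, Section \ref{sec:btm} applies it to the model, and Section \ref{sec:end} concludes. Proofs are in the appendix, where the proof of Theorem \ref{thm:main} comes first and can be read by itself.

\paragraph{Related literature}
The closest work outside market design concerns financial clearing. \citet{EN} obtain a greatest clearing vector by applying the theorem of \citet{Tarski} to a map of the form $\bx\mapsto\min\{\bq,\Lambda\bx+\mathbf e\}$ on $[\mathbf 0,\bq]$; see also \citet{MCF} and \citet{Stachurski}. When $\mathbf e=\mathbf 0$, summing coordinates shows that the clearing vectors are the nonnegative solutions of our system. Tarski's theorem leaves open whether the greatest of them is zero. That is settled by a second result, the existence of a stationary distribution, for which \citet{Siems} and \citet{Schinazi} give elementary proofs in the irreducible case. Siems also starts from an eigenvector of arbitrary signs, and then proves that its entries have a common sign. In our proof a single supremum replaces both results, and the signs of the eigenvector never have to be determined.

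The ingredients are classical. Taking a supremum and applying monotonicity is the first step of Tarski's argument. Turning $\bx\le\Lambda\bx$ into an equality by summation is the standard way of showing that the fixed vectors of a stochastic matrix form a lattice (see \citealp{Schaefer}, for the general theory). Our contribution is to arrange these steps so that they give the whole theorem directly.

For TTC itself, it is well known that the order of clearing cycles is irrelevant; see \citet{Carroll}, and \citet{LL} for a continuum model. Lemma \ref{lem:order} is the counterpart for Equal-BTM, and its induction is in the spirit of \citet{Newman}. In Proposition \ref{prop:char}, the uniqueness argument is a condensed form of Yu and Zhang's, and the efficiency argument is that of \citet{BM}.

\section{The fractional endowment exchange model}\label{sec:model}

Fix a finite set of agents $I$, a finite set of objects $O$, and a strict preference $\succ_i$ over $O$ for each agent, with weak version $\succsim_i$. Only endowments will vary, so we identify an \textbf{economy} with a nonnegative matrix $\w=(\w_{i,o})_{i\in I,o\in O}$ whose row sums are at most one. Agent $i$ \textbf{owns} $o$ if $\w_{i,o}>0$, and $o$ is \textbf{available} if it has an owner. Let $n(\w)$ be the number of positive entries of $\w$. Inequalities between vectors or matrices are entrywise.

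\paragraph{Allocation}
An \textbf{allocation} for $\w$ is a nonnegative matrix $p$ with the same row sums and column sums as $\w$. Row $p_i$ is the \textbf{assignment} of $i$, and its sum $|p_i|$ is its size. The \textbf{upper part} of $p_i$ of size $t\le|p_i|$ is obtained by taking objects from $p_i$, best first, until the amount $t$ is reached. An allocation $p'$ \textbf{weakly dominates} $p$ if
\[
\sum_{o'\succsim_i o}p'_{i,o'}\ \ge\ \sum_{o'\succsim_i o}p_{i,o'}\qquad\text{for all } i\in I \text{ and } o\in O.
\]
Since preferences are strict, one of these inequalities is strict unless $p'=p$. Thus $p$ is \textbf{sd-efficient} if no other allocation weakly dominates it.

\paragraph{Mechanism}
A \textbf{mechanism} $\psi$ chooses an allocation $\psi(\w)$ for every economy $\w$. It is sd-efficient if all its choices are.

\section{The maximum solution}\label{sec:max}

Let $\cv$ be a nonempty finite set of nodes with quotas $\bq\in\mathbb R_+^{\cv}$. Let $\Lambda=(\lambda_{v,u})_{v,u\in\cv}$ be \textbf{stochastic}: its entries are nonnegative and each column sums to one. The entry $\lambda_{v,u}$ is the share of $u$'s demand that is served by $v$. A \textbf{solution} is any real vector $\bx$ with $\Lambda\bx=\bx$. It is \textbf{feasible} if $\bx\le\bq$. No sign restriction is imposed.

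\begin{theorem}[\citealp{YZ}, Lemma 1]\label{thm:main}
There is a feasible solution $\bx^*$ such that $\bx^*\ge\bx$ for every feasible solution $\bx$. It is nonnegative, and $x^*_v=q_v$ for some $v\in\cv$.
\end{theorem}

We call $\bx^*$ the \textbf{maximum solution}. Any other feasible solution is strictly smaller in some coordinate. If all quotas are positive, then $\bx^*\ne\mathbf 0$, and executing $\bx^*$ exhausts at least one node. Hence a procedure that repeatedly executes maximum solutions and removes exhausted nodes stops within $|\cv|$ steps.

\paragraph{Graphical explanation}
Draw an edge from $u$ to $v$ when $\lambda_{v,u}>0$. A nonempty set of nodes is \textbf{absorbing} if no edge leaves it and each of its nodes can reach every other. Let $V_1,\ldots,V_K$ be the absorbing sets. Yu and Zhang derive Theorem \ref{thm:main} from the following classical description of the solutions. We derive the description from the theorem.

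\begin{proposition}\label{prop:absorbing}
For each $k$ there is a solution $\pi^k$ that is positive on $V_k$ and zero elsewhere. These vectors form a basis of the space of solutions, and
\[
\bx^*=\sum_{k=1}^K\Big(\min_{v\in V_k}\frac{q_v}{\pi^k_v}\Big)\pi^k .
\]
\end{proposition}

\section{Balanced trading mechanisms}\label{sec:btm}

Consider an economy $\w\neq\mathbf 0$, and let $o_i$ be the favorite available object of agent $i$. For each available $o$, the designer chooses shares $\lambda_{i,o}\ge0$ that sum to one over $i$ and vanish unless $i$ owns $o$. A step of a \textbf{balanced trading mechanism} (BTM) finds the maximum solution of
\begin{equation}\label{eq:btm}
x_o=\sum_{i:\,o_i=o}x_i,\qquad x_i=\sum_{o}\lambda_{i,o}x_o,\qquad\text{subject to}\quad\lambda_{i,o}x_o\le\w_{i,o},
\end{equation}
where $i$ ranges over agents and $o$ over available objects.\footnote{An agent with no endowment has $x_i=0$, so it makes no difference whether she is removed.} Agent $i$ receives $x_i$ of $o_i$ and gives up $\lambda_{i,o}x_o$ of each $o$. The step is repeated on the remaining endowments.

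Theorem \ref{thm:main} applies with $q_o=\min\{\w_{i,o}/\lambda_{i,o}:\lambda_{i,o}>0\}$ and $q_i=2$. The agents' quotas never bind, because \eqref{eq:btm} implies $x_i\le|\w_i|\le1$. So an object's quota binds, and $n(\w)$ falls. Every BTM is therefore well defined and stops within $|I|\,|O|$ steps.

\subsection{Order of trades in Equal-BTM}

\textbf{Equal-BTM}, denoted by $\psi^E$, gives equal shares to the current owners of each object. It is convenient to record a step by the matrices of amounts received and supplied.

\begin{definition}
A \textbf{trade} at $\w$ is a pair $(r,s)$ of nonnegative $I\times O$ matrices such that
\begin{itemize}
\item[(T1)] $r$ and $s$ have the same row sums and the same column sums;
\item[(T2)] $s\le\w$, and $s_{i,o}=s_{j,o}$ whenever $i$ and $j$ both own $o$;
\item[(T3)] $r_{i,o}>0$ only if $o$ is the favorite available object of $i$.
\end{itemize}
\end{definition}

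Under equal shares, each nonnegative solution of \eqref{eq:btm} gives a trade, with $r_{i,o_i}=x_i$, $s_{i,o}=\lambda_{i,o}x_o$, and all other entries zero. Every trade arises in this way, by taking $x_i$ and $x_o$ to be its row and column sums. The correspondence preserves order. Hence there is a \textbf{greatest trade} $(r^*,s^*)$ at $\w$, and $\psi^E$ is given by
\begin{equation}\label{eq:rec}
\psi^E(\mathbf 0)=\mathbf 0,\qquad \psi^E(\w)=r^*+\psi^E(\w-s^*).
\end{equation}
Because any trade can be completed to the greatest one, the same identity holds for all trades.

\begin{lemma}\label{lem:order}
For every trade $(r,s)$ at $\w$, we have $\psi^E(\w)=r+\psi^E(\w-s)$.
\end{lemma}

\subsection{Characterization of Equal-BTM}

Given economies $\w'\ge\w$, call $o$ \textbf{expanded} if $\w'_{i,o}>\w_{i,o}$ for some $i$. The following axiom is due to Yu and Zhang.

\begin{definition}\label{def:eei}
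A mechanism $\psi$ satisfies \textbf{endowment-expansion invariance} if, for every agent $i$, $\psi_i(\w)$ is the upper part of $\psi_i(\w')$ of size $|\w_i|$ whenever $\w'\ge\w$ and
\begin{itemize}
\item[(E1)] for all $j$ and $o$, $\w'_{j,o}>\w_{j,o}$ implies $\w_{j,o}=\max_{h\in I}\w_{h,o}$;
\item[(E2)] for all $j$ and $o'$, $\psi_{j,o'}(\w)>0$ implies $o'\succsim_j o$ for every expanded $o$.
\end{itemize}
\end{definition}

If $\w'_i=\w_i$, the requirement says that $\psi_i(\w')=\psi_i(\w)$. Under (E2), the requirement for all agents together is equivalent to the single inequality
\begin{equation}\label{eq:mono}
\psi(\w')\ge\psi(\w).
\end{equation}
It clearly implies \eqref{eq:mono}. Conversely, if $\psi(\w')-\psi(\w)$ is nonnegative, its column sums show that it contains only expanded objects. By (E2), no agent ranks these above anything she receives in $\psi(\w)$, so $\psi_i(\w)$ is an upper part of $\psi_i(\w')$.

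\begin{proposition}[\citealp{YZ}, Proposition 6]\label{prop:char}
A mechanism is sd-efficient and satisfies endowment-expansion invariance if and only if it equals $\psi^E$.
\end{proposition}

The original proof of invariance argues that the procedures at $\w$ and $\w'$ agree until the old endowments are used up. This holds only after trades are reordered, as the next example shows. Lemma \ref{lem:order} justifies the reordering.

\begin{example}
Agent $1$ owns half a unit of $a$ and ranks $a$ first. Agent $2$ owns half a unit each of $b$ and $c$, and has $b\succ_2c\succ_2a$. Both keep their endowments under $\psi^E$. Raising agent $1$'s endowment to a full unit satisfies (E1) and (E2). In the larger economy she receives the full unit at step one, whereas agent $2$ does not use her endowment of $c$ until step two.
\end{example}

\section{Concluding remarks}\label{sec:end}

The proof of Theorem \ref{thm:main} shows what each assumption is for. Existence of the maximum needs only that greater demands call for greater supplies and that total supply equals total demand. That part of the proof applies unchanged to any order-preserving map $F:\mathbb R^{\cv}\to\mathbb R^{\cv}$ that fixes $\mathbf 0$ and preserves the sum of coordinates. Linearity is used only to show that a quota binds.

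Lemma \ref{lem:order} is more special. Its proof uses the fact that the shares of $\psi^E$ depend only on who owns an object, and we do not claim it for every BTM.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Bogomolnaia and Moulin(2001)]{BM}
Bogomolnaia, A., and H. Moulin. 2001. ``A new solution to the random assignment problem.'' \emph{Journal of Economic Theory} 100: 295--328.

\bibitem[Carroll(2014)]{Carroll}
Carroll, G. 2014. ``A general equivalence theorem for allocation of indivisible objects.'' \emph{Journal of Mathematical Economics} 51: 163--177.

\bibitem[Eisenberg and Noe(2001)]{EN}
Eisenberg, L., and T. H. Noe. 2001. ``Systemic risk in financial systems.'' \emph{Management Science} 47: 236--249.

\bibitem[Leshno and Lo(2021)]{LL}
Leshno, J. D., and I. Lo. 2021. ``The cutoff structure of top trading cycles in school choice.'' \emph{Review of Economic Studies} 88: 1582--1623.

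\bibitem[Massai et al.(2019)]{MCF}
Massai, L., G. Como, and F. Fagnani. 2019. ``Equilibria and systemic risk in saturated networks.'' arXiv:1912.04815.

\bibitem[Newman(1942)]{Newman}
Newman, M. H. A. 1942. ``On theories with a combinatorial definition of `equivalence'.'' \emph{Annals of Mathematics} 43: 223--243.

\bibitem[Peterson and Olinick(1982)]{PO}
Peterson, B., and M. Olinick. 1982. ``Leontief models, Markov chains, substochastic matrices, and positive solutions of matrix equations.'' \emph{Mathematical Modelling} 3: 221--239.

\bibitem[Schaefer(1974)]{Schaefer}
Schaefer, H. H. 1974. \emph{Banach Lattices and Positive Operators}. Springer.

\bibitem[Schinazi(2025)]{Schinazi}
Schinazi, R. B. 2025. ``An elementary proof of existence and uniqueness of stationary distributions for irreducible Markov chains.'' arXiv:2506.13662.

\bibitem[Shapley and Scarf(1974)]{SS}
Shapley, L., and H. Scarf. 1974. ``On cores and indivisibility.'' \emph{Journal of Mathematical Economics} 1: 23--37.

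\bibitem[Siems(2019)]{Siems}
Siems, T. 2019. ``Markov chain Monte Carlo on finite state spaces.'' arXiv:1903.09019.

\bibitem[Stachurski(2022)]{Stachurski}
Stachurski, J. 2022. ``Systemic risk in financial systems: Properties of equilibria.'' arXiv:2202.11183.

\bibitem[Tarski(1955)]{Tarski}
Tarski, A. 1955. ``A lattice-theoretical fixpoint theorem and its applications.'' \emph{Pacific Journal of Mathematics} 5: 285--309.

\bibitem[Yu and Zhang(2020)]{YZ}
Yu, J., and J. Zhang. 2020. ``Efficient and fair trading mechanisms for resource exchange in market design.'' arXiv:2005.06878. Result numbers refer to the revised version with this title.

\end{thebibliography}

\appendix

\section{Proofs}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:main}}]
(\textbf{Existence}) The set of feasible solutions contains $\mathbf 0$ and is bounded above by $\bq$. Its coordinatewise supremum $\bx^*$ therefore satisfies $\mathbf 0\le\bx^*\le\bq$. Since $\Lambda$ is nonnegative, every feasible solution satisfies $\bx=\Lambda\bx\le\Lambda\bx^*$, and so $\bx^*\le\Lambda\bx^*$. The two sides have the same sum of coordinates, because each column of $\Lambda$ sums to one. Hence $\bx^*=\Lambda\bx^*$.

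(\textbf{A quota binds}) The rows of the square matrix $\mathbf I-\Lambda$ add up to the zero vector, so there is a solution $\bz\ne\mathbf 0$. Replacing $\bz$ by $-\bz$ if necessary, assume that it has a positive coordinate. Let $t$ be the minimum of $q_u/z_u$ over the nodes $u$ with $z_u>0$, attained at $v$. Then $t\ge0$ and $t\bz$ is a feasible solution, so $q_v=tz_v\le x^*_v\le q_v$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:absorbing}}]
An absorbing set is the set of nodes reachable from any one of its members, so distinct absorbing sets are disjoint. Every node $u$ can reach one: among the nodes reachable from $u$, choose one whose own reachable set is smallest; that set is absorbing. Also, a nonnegative solution satisfies $x_v\ge\lambda_{v,u}x_u$. Therefore:
\begin{quote}
$(*)$ If a nonnegative solution is positive at $u$, it is positive at every node reachable from $u$.
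\end{quote}

No edge leaves $V_k$, so the restriction of $\Lambda$ to $V_k$ is stochastic. Theorem \ref{thm:main}, with unit quotas, gives it a nonzero nonnegative solution. Extended by zeros, this is a solution $\pi^k$ of the full system, and it is positive on $V_k$ by $(*)$. The vectors $\pi^k$ have disjoint supports and are thus linearly independent.

Let $\bx$ be a nonnegative solution, and put $c_k=\min_{v\in V_k}x_v/\pi^k_v$. Then $\bx-\sum_kc_k\pi^k$ is a nonnegative solution with a zero in every absorbing set. Every node can reach one of these zeros, so $(*)$ gives $\bx=\sum_kc_k\pi^k$.

For an arbitrary solution $\bz$, let $\mathbf y$ be the maximum solution under the quotas $(|z_v|)_{v\in\cv}$. Then $\bz=\mathbf y-(\mathbf y-\bz)$ is a difference of two nonnegative solutions. So the $\pi^k$ span all solutions. Finally, $\sum_kc_k\pi^k\le\bq$ holds exactly when $c_k\le\min_{v\in V_k}q_v/\pi^k_v$ for every $k$, which gives the formula for $\bx^*$.
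\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:order}}]
We use induction on $n(\w)$, the case $\w=\mathbf 0$ being trivial. Let $(r^*,s^*)$ be the greatest trade at $\w$.

The pair $(r^*-r,s^*-s)$ is a trade at $\w-s$. It is nonnegative by maximality and satisfies (T1) by subtraction. It satisfies (T2) because $s^*\le\w$ and every owner at $\w-s$ is an owner at $\w$. For (T3), suppose that $r^*_{i,o}>r_{i,o}$. Then $o$ is $i$'s favorite available object at $\w$. By (T1) and (T2) it is still available at $\w-s$, so it is still her favorite.

We claim that
\begin{equation}\label{eq:complete}
\psi^E(\w-s)=r^*-r+\psi^E(\w-s^*).
\end{equation}
If $n(\w-s)<n(\w)$, this is the induction hypothesis. Otherwise, $\w-s$ and $\w$ have the same owners and favorites, so adding $(r,s)$ to any trade at $\w-s$ gives a trade at $\w$. Then $(r^*-r,s^*-s)$ is the greatest trade at $\w-s$, and \eqref{eq:complete} is an instance of \eqref{eq:rec}. Adding $r$ to both sides of \eqref{eq:complete} and using \eqref{eq:rec} proves the lemma.
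\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:char}}]
(\textbf{If}) We first prove sd-efficiency. Suppose that an allocation $p'\neq p=\psi^E(\w)$ weakly dominates $p$. Among the objects whose columns in $p$ and $p'$ differ, let $o$ be one that is exhausted earliest. The column sums agree, so $p'_{i,o}<p_{i,o}$ for some $i$. Dominance then gives an object $o'\succ_io$ with $p'_{i,o'}>p_{i,o'}$. But $i$ received $o$ at a step when it was her favorite available object. So $o'$ was exhausted strictly before $o$, a contradiction.

Next, let $\w'\ge\w$ satisfy (E1) and (E2) for $\psi^E$. We prove \eqref{eq:mono} by induction on $n(\w)$, the case $\w=\mathbf 0$ being trivial. The greatest trade $(r,s)$ at $\w$ is also a trade at $\w'$:
\begin{itemize}
\item (T1) is unchanged, and $s\le\w\le\w'$.
\item If $o$ is available at $\w$, then by (E1) it has the same owners at $\w'$. If not, column $o$ of $s$ is zero. This gives (T2).
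\item If $r_{i,o}>0$, then $i$ weakly prefers $o$ to every object available at $\w$. Since $r\le\psi^E(\w)$, (E2) shows that she also weakly prefers $o$ to every expanded object. This gives (T3).
\end{itemize}
The pair $(\w-s,\w'-s)$ has the same difference as $(\w,\w')$. It satisfies (E1), because all owners of an object lose the same amount of it. It satisfies (E2), because $\psi^E(\w-s)\le\psi^E(\w)$. Since $n(\w-s)<n(\w)$, Lemma \ref{lem:order} and the induction hypothesis give
\[
\psi^E(\w')=r+\psi^E(\w'-s)\ \ge\ r+\psi^E(\w-s)=\psi^E(\w).
\]

(\textbf{Only if}) Let $\psi$ satisfy both axioms, and fix $\w$. Let $(r^1,s^1),\ldots,(r^m,s^m)$ be the successive trades of $\psi^E$ starting from $\w$. Put $\w^d=\sum_{k\le d}s^k$ and $p^d=\sum_{k\le d}r^k$. By (T1), $p^d$ is an allocation for $\w^d$. We show by induction that $\psi(\w^d)=p^d$. This is trivial for $d=0$, and for $d=m$ it says that $\psi(\w)=\psi^E(\w)$.

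Suppose that $\psi(\w^d)=p^d$ with $d<m$. If $s^{d+1}_{i,o}>0$, then $i$ owned $o$ at every step $k\le d$, so $s^k_{i,o}\ge s^k_{j,o}$ for all $j$. Summing over $k$ gives (E1) for the pair $(\w^d,\w^{d+1})$. Such an object $o$ was also available at all those steps, so (T3) gives (E2). By \eqref{eq:mono}, the matrix $\Delta=\psi(\w^{d+1})-p^d$ is nonnegative.

The row and column sums of $\Delta$ are those of $s^{d+1}$. Hence $\Delta_i$ has the same size as $r^{d+1}_i$ and contains only objects available at step $d+1$, while $r^{d+1}_i$ contains only the best of these objects for $i$. So $p^{d+1}=p^d+r^{d+1}$ weakly dominates $\psi(\w^{d+1})=p^d+\Delta$. By sd-efficiency, the two allocations are equal.
\end{proof}

\end{document}
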